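\documentclass[11pt, oneside]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}
\newcommand{\Di}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\db}{\bar\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{C}[Th]{Corollary}
\newtheorem{R}[Th]{Remark}
\newtheorem*{Theorem}{Theorem}
\newtheorem*{Notation}{Notation}

\begin{document}

\title[Stable Rank of $H^\infty$ on Denjoy Domains]{Stable Rank of $\mathbf{H^\infty}$ on Denjoy Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the algebra of bounded holomorphic functions on an arbitrary Denjoy domain has Bass stable rank one, with estimates independent of the domain. Apart from the trivial case of constants, its maximal ideal space has dimension two and vanishing second cohomology, so the algebra is projective free. One of our tools also gives a short proof of Treil's theorem for the disk and shows that the logarithm of the best constant in that theorem has exact order $\delta^{-1}\log(1/\delta)$.
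\end{abstract}

\maketitle

\section{Formulation of Main Results}

\noindent{\bf 1.1.} We write $H^\infty(U)$ for the Banach algebra of bounded holomorphic functions on $U$, with the supremum norm. The open unit disk is $\Di$, its boundary is $\T$, and $H^\infty:=H^\infty(\Di)$.

A commutative unital ring has {\em stable rank one} in the sense of Bass \cite{B} if, whenever $f$ and $g$ generate the unit ideal, some element $f+gG$ is invertible. For $H^\infty$ this property is a strengthening of Carleson's corona theorem, due to Treil.

\begin{Theorem}[\cite{T}]
For each $\delta\in(0,1]$ there is a constant $T(\delta)$ with the following property. If $f,g\in H^\infty$ have norms at most $1$ and $|f|+|g|\ge\delta$ on $\Di$, then for some $G\in H^\infty$ the function $\Phi=f+gG$ is invertible and $\|G\|_\infty,\|\Phi^{-1}\|_\infty\le T(\delta)$.
\end{Theorem}

Su\'arez \cite{S} derived from Treil's method the basic topological properties of the maximal ideal space of $H^\infty$. Brudnyi \cite{Br1} showed that $H^\infty(\Di\times\N)$ has dense stable rank one, and obtained in this way nonlinear approximation and interpolation theorems with uniform estimates. Treil's theorem was extended by Tolokonnikov \cite{To} to finitely connected domains and certain Behrens domains, and by Brudnyi \cite{Br2} to unbranched coverings of finite bordered Riemann surfaces.

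The corona theorem is known for another large class. A {\em Denjoy domain} is a domain $\Omega=\widehat{\Co}\setminus E$, where $E$ is a proper closed subset of a circle or a line. Carleson \cite{C} proved the corona theorem for such $\Omega$ when $E$ is homogeneous, and Garnett and Jones \cite{GJ} proved it for all $E$. To our knowledge, the stable rank of $H^\infty(\Omega)$ has not been determined even for general homogeneous sets. Our main result settles the question with no condition on $E$.

\begin{Th}\label{main}
For each $\delta\in(0,1]$ there is a constant $C(\delta)$ with the following property. Let $\Omega$ be a Denjoy domain, and let $f,g\in H^\infty(\Omega)$ satisfy
\[
\|f\|_\infty\le1,\qquad \|g\|_\infty\le 1,\qquad \inf_\Omega\,(|f|+|g|)\ge\delta .
\]
Then there is $G\in H^\infty(\Omega)$ such that $\Phi=f+gG$ is invertible in $H^\infty(\Omega)$ and
\[
\|G\|_\infty\le C(\delta),\qquad \|\Phi^{-1}\|_\infty\le C(\delta).
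\]
In particular, $H^\infty(\Omega)$ has stable rank one.
\end{Th}

\begin{C}\label{cor}
Let $\Omega$ be a Denjoy domain.
\begin{itemize}
\item[(1)] For every proper ideal $J$, each invertible element of $H^\infty(\Omega)/J$ is the image of an invertible element of $H^\infty(\Omega)$.
\item[(2)] Every $F\in SL_n(H^\infty(\Omega))$ is a product of four unitriangular matrices over $H^\infty(\Omega)$ whose norms are bounded in terms of $n$ and $\|F\|_\infty$ alone.
\end{itemize}
\end{C}

\begin{Notation}
{\rm The maximal ideal space of a commutative unital Banach algebra $B$ is $\M(B)$. We do not distinguish elements of function algebras from their Gelfand transforms. Dimension means covering dimension, and cohomology means \v{C}ech cohomology.}
\end{Notation}

\noindent{\bf 1.2.} After a M\"obius transformation we may take $E\subset\T$. If $E$ has length zero, then $H^\infty(\Omega)=\Co$. The formula $f^\#(z):=\overline{f(1/\bar z)}$ defines an involution of $H^\infty(\Omega)$. Let $X\subset\M(H^\infty(\Omega))$ be the set of homomorphisms that are real on all functions with $f=f^\#$. It contains $\T\setminus E$.

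\begin{Th}\label{top}
Suppose that $E$ has positive length. Then
\[
\dim X\le 1,\qquad \dim\M(H^\infty(\Omega))=2,\qquad H^2(\M(H^\infty(\Omega)),\Z)=0 .
\]
Every finitely generated projective $H^\infty(\Omega)$-module is free.
\end{Th}

We show that the complement of $X$ consists of two copies of an open subset of $\M(H^\infty)$, where the results for the disk apply. The difficulty lies in $X$ itself, which records the places where $E$ has small density. The bound $\dim X\le1$ comes from the next theorem, in which $\omega$ will be the harmonic measure of $E$ in $\Di$.

\begin{Th}\label{key}
For every $M\ge1$ there are $\eta_0,C>0$ with the following property. Let $\omega$ be harmonic in $\Di$ with $0<\omega<1$. Let $f=u_1+iu_2$, where $u_1,u_2$ are holomorphic in $\Di$, $|u_j|\le M$ and $|\im u_j|\le M\omega$. Then there is a holomorphic function $\varphi$ on $\Di$ such that $|\im\varphi|\le C\omega$ and
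\[
\Bigl|e^{i\varphi}-\frac{f}{|f|}\Bigr|\le\frac14\qquad\text{on the set}\quad\{|f|\ge3,\ \omega\le\eta_0\}.
\]
\end{Th}

\noindent{\bf 1.3.} From now on $T(\delta)$ is the least constant in Treil's theorem. Since the complement of an arc is conformally a disk, $C(\delta)\ge T(\delta)$. We determine how fast $T$ grows.

\begin{Th}\label{sharp}
There are absolute constants $c_1,c_2>0$ such that for $0<\delta\le 1/10$,
\[
\frac{c_1}{\delta}\log\frac1\delta\le\log T(\delta)\le\frac{c_2}{\delta}\log\frac1\delta .
\]
\end{Th}

The proof does not use Treil's theorem, and it needs no Carleson contours.

\begin{R}
{\rm (1) Several ideas below come from earlier work. Symmetrization, and the distinction between places where $E$ is thick and thin, are taken from \cite{GJ}. Lemma \ref{dbar} is a weighted form of Wolff's lemma \cite[Ch.\,VIII]{Ga}, proved with a variant of Uchiyama's Green formula argument. Extending a logarithm of $f$ and then correcting it by a $\db$-equation is Treil's scheme \cite{T}. We replace his system of slits by Lemma \ref{route}, an analytic version of Doob's $h$-transform. The reduction of stable rank to an extension problem is due to Corach and Su\'arez \cite{CS}.

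(2) The constant in Theorem \ref{main} is not explicit. We do not determine the dense stable rank of $H^\infty(\Omega)$.}
\end{R}

\section{Auxiliary Results}

\noindent{\bf 2.1.} Let $dA$ be area measure, $d\sigma$ normalized arc length on $\T$, and $P[\,\cdot\,]$ the Poisson integral. We write $a\lesssim b$ for $a\le Cb$; in this section $C$ is absolute. For a function $q$ on $\Di$ put
\[
\Gr q(z):=\frac1{2\pi}\int_\Di\log\Bigl|\frac{1-\bar az}{z-a}\Bigr|\,q(a)\,dA(a),\qquad \|q\|_*:=\sup_\Di\Gr|q| .
\]
Thus $\Delta\Gr q=-q$. The norm $\|\cdot\|_*$ satisfies the Cauchy--Schwarz inequality. If $s$ is bounded and real, $q_1,q_2\ge0$, and $\Delta s\ge q_1-q_2$ in the sense of distributions, then the Riesz decomposition of $s-\Gr q_2$ gives
\begin{equation}\label{star}
\|q_1\|_*\le \operatorname{osc} s+\|q_2\|_* .
\end{equation}
In particular, $\||\nabla q|^2\|_*\le\frac12\sup q^2$ if $q$ is harmonic, or nonnegative and subharmonic.

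We also need a local version. Let $\kappa:\Di\to[0,1]$ be smooth, and let $q$ be harmonic with $|q|\le a$ near the support of $\kappa$. Taking $s=\kappa^2q^2$ in \eqref{star} we get
\begin{equation}\label{local}
\|\kappa^2|\nabla q|^2\|_*\le a^2\bigl(1+14\||\nabla\kappa|^2\|_*+2\|\Delta\kappa\|_*\bigr).
\end{equation}

Fix a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,\infty)$.

\medskip
\noindent{\bf 2.2.} Let $\omega$ be harmonic in $\Di$ with $0<\omega<1$, and let $\zeta$ be a holomorphic function with $\im\zeta=\omega$. For $w\in L^2_{\rm loc}(\Di)$ with $\partial w\in L^1_{\rm loc}(\Di)$ define
\[
N_m(w):=\|\omega^{-2m}|w|^2\|_*^{1/2}+\|\omega^{-m}\partial w\|_* .
\]

\begin{Lm}\label{dbar}
If $N_6(w)\le1$, then $\db v=w$ has a solution with $|v|\lesssim1$ and $|\im v|\lesssim\omega$ almost everywhere.
\end{Lm}

\begin{proof}
Put $s:=-2\Gr(\omega^{-12}|w|^2+\omega^{-6}|\partial w|)$. We mollify $w$ and $s$, restrict to a smaller disk and rescale; the general case is recovered by a weak$^*$ limit. So we may assume that $\omega,w,s$ are smooth near $\bar\Di$, that $0<\omega<1$ there, and that
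\[
-4\le s\le 0,\qquad |w|^2\le\omega^{12}\Delta s,\qquad|\partial w|\le\omega^6\Delta s .
\]
Let $d\lambda:=\frac1{2\pi}\log\frac1{|z|}\,dA$. For $k\in L^1(\T)$ put
\[
\mathcal N(k):=\int_\T\bigl(|\re k|+\omega|\im k|\bigr)\,d\sigma .
\]
We first prove that for every polynomial $k\not\equiv0$,
\begin{equation}\label{e1}
\int_\Di|k|\,\omega^4|\nabla\omega|^2\,d\lambda\lesssim\mathcal N(k).
\end{equation}

For $m=1,2$ let $a=\frac12ke^{im\zeta}$ and $b=\frac12ke^{-im\zeta}$, and consider the harmonic function
\[
X_m:=a+\bar b=e^{im\re\zeta}\bigl(\re k\,\cosh m\omega-i\im k\,\sinh m\omega\bigr).
\]
Its modulus is subharmonic, so $\int\Delta|X_m|\,d\lambda\le\int_\T|X_m|\,d\sigma\lesssim\mathcal N(k)$. Off the zeros of $k$,
\[
\Delta|X_m|=\frac{|a'\bar X_m-b'X_m|^2}{|X_m|^3}=\frac{|k|^4|L_m|^2}{4|X_m|^3}\gtrsim|k||L_m|^2,
\]
where
\[
L_m:=-\frac{k'}k\sinh2m\omega+im\zeta'\Bigl(\cosh2m\omega+\frac{k^2}{|k|^2}\Bigr).
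\]
With $c=\cosh2\omega$ we have
\[
L_2-2cL_1=2i\zeta'(c-1)\Bigl(c+1-\frac{k^2}{|k|^2}\Bigr).
\]
The modulus of the right-hand side is at least $4\omega^2|\nabla\omega|$. This proves \eqref{e1}.

Next, for $p=\log|k|+s$ we have
\begin{align*}
\Delta(e^p\omega^6)&=e^p\bigl(\omega^6\Delta s+\omega^6|\nabla p|^2+12\omega^5\nabla p\cdot\nabla\omega+30\omega^4|\nabla\omega|^2\bigr)\\
&\ge e^p\bigl(\omega^6\Delta s+\tfrac12\omega^6|\nabla p|^2-42\omega^4|\nabla\omega|^2\bigr).
\end{align*}
The same holds with $0$ in place of $s$. Green's formula and \eqref{e1} now give
\begin{equation}\label{e2}
\int_\Di|k|\,\omega^6\Delta s\,d\lambda+\int_\Di\omega^6\frac{|k'|^2}{|k|}\,d\lambda\lesssim\mathcal N(k).
\end{equation}

Let $v_0$ be a smooth solution of $\db v_0=w$ near $\bar\Di$. If $k(0)=0$, then by Green's formula, the Cauchy--Schwarz inequality and \eqref{e2},
\[
\Bigl|\int_\T v_0k\,d\sigma\Bigr|=4\Bigl|\int_\Di(k\,\partial w+k'w)\,d\lambda\Bigr|\lesssim\mathcal N(k).
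\]
The real Hahn--Banach theorem gives $v^*\in L^\infty(\T)$ with $|\re v^*|\lesssim1$ and $|\im v^*|\lesssim\omega$ such that $\re\int(v^*-v_0)k\,d\sigma=0$ for all these $k$. Hence $v^*-v_0$ is the boundary function of some $F\in H^\infty$. The function $v:=v_0+F$ solves $\db v=w$, and
\[
v=P[v^*]-4\Gr(\partial w).
\]
Finally, \eqref{e2} with the constant $k=i$ gives $\Gr(\omega^6\Delta s)(0)\lesssim\omega(0)$. By M\"obius invariance the same inequality holds at every point. Therefore $|\Gr(\partial w)|\lesssim\omega$, and the lemma follows.
\end{proof}

\begin{Lm}\label{small}
If $N_8(w)\le1$ and $n\in\N$, then $\db v=w$ has a solution with $|v|\lesssim n^{-1}e^{n\omega}$ and $|\im v|\le C(n)\,\omega$ almost everywhere.
\end{Lm}

\begin{proof}
We have $|e^{in\zeta}|=e^{-n\omega}$, $\omega^2e^{-n\omega}\le n^{-2}$ and $\||\zeta'|^2\|_*\le1$. Since $\partial(e^{in\zeta}w)=e^{in\zeta}(\partial w+in\zeta'w)$, it follows that $N_6(e^{in\zeta}w)\lesssim1/n$. Solve $\db v_1=e^{in\zeta}w$ and $\db v_2=-ie^{in\zeta}w$ by Lemma \ref{dbar}, and take $v:=v_1\cos n\zeta+v_2\sin n\zeta$.
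\end{proof}

\noindent{\bf 2.3.} Call $(h,\mu)$ an {\em admissible pair} if the following two conditions hold.
\begin{itemize}
\item The function $h\ge0$ is bounded and continuous on $\Di$, and harmonic on $V:=\{h>0\}$.
\item The function $\mu$ is real, bounded and measurable, and vanishes outside $\{h\ge c\}$ for some $c>0$.
\end{itemize}
The {\em potential} of the pair is the solution $\Psi\in W^{1,2}_0(V)$ of $-\Delta\Psi=\mu/h$, extended by zero to $\Di$. It is the Green potential of $\mu/h$ in $V$, so $|\Psi|\le\Gr|\mu/h|$. Note that $h$ is subharmonic in $\Di$ and belongs to $W^{1,2}_{\rm loc}$.

\begin{Lm}\label{route}
{\rm (1)} For an admissible pair,
\[
\partial(\Psi\db h)=\partial\Psi\,\db h,\qquad \||\nabla\Psi|^2\|_*\le2\|\mu/h\|_*^2 .
\]
{\rm (2)} Let $\psi$ be a smooth real function on $\bar\Di$, and let $\Delta\psi=\sum_j\mu_j$ be a finite decomposition such that the pairs $(h_j,\mu_j)$ are admissible, with potentials $\Psi_j$. Then there is $\Theta\in W^{1,2}_{\rm loc}(\Di)$ with
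\[
\im\Theta=\psi+\sum_jh_j\Psi_j,\qquad\db\Theta=2i\sum_j\Psi_j\,\db h_j .
\]
\end{Lm}

\begin{proof}
Let $\tau\in C_c^\infty(\Di)$ be real. The functions $\tau h$ and $\tau\Psi$ belong to $W^{1,2}_0(V)$, and $\tau\Psi$ is a limit of functions from $C_c^\infty(V)$ supported in the support of $\tau$. Consequently
\[
\int\db h\,\partial(\tau\Psi)=0,\qquad\int\nabla\Psi\cdot\nabla(\tau h)=\int\tau\mu,\qquad\int\nabla\Psi\cdot\nabla(\tau\Psi)=\int\tau\Psi\frac\mu h .
\]
Expanding the products, we obtain the following identities of distributions on all of $\Di$:
\[
\partial(\Psi\db h)=\partial\Psi\,\db h,\qquad\Delta(h\Psi)=2\nabla h\cdot\nabla\Psi-\mu,\qquad\Delta(\Psi^2)=2|\nabla\Psi|^2-2\Psi\frac\mu h .
\]
Together with \eqref{star}, they prove (1).

For (2), put $\psi_1:=\psi+\sum h_j\Psi_j$ and $w:=2i\sum\Psi_j\db h_j$. Then
\[
\im\partial w=\tfrac12\sum\nabla\Psi_j\cdot\nabla h_j=\tfrac14\Delta\psi_1 .
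\]
So $q:=w-i\db\psi_1$ has real derivative $\partial q$, which means that the real form $\bar q\,dz+q\,d\bar z$ is closed. Let $\theta$ be a real primitive of this form, and take $\Theta:=\theta+i\psi_1$.
\end{proof}

\noindent{\bf 2.4.} The last lemma provides a barrier. Here $\omega$ and $\zeta$ are as in Section 2.2.

\begin{Lm}\label{barrier}
Let $W$ be holomorphic in $\Di$ with $|\im W|\le\Lambda\omega$. Given $a\in\Di$ and $\eta,m>0$, there is a harmonic function $\beta$ on $\Di$ such that
\begin{gather*}
\beta\ge0\ \text{ on }\{\omega\le\eta\},\qquad\beta\ge\omega\ \text{ on }\{\omega\le\eta,\ |\re W-\re W(a)|\ge m\},\\
\beta(a)\le13\,e^{-m/(2\Lambda\eta)}\omega(a).
\end{gather*}
\end{Lm}

\begin{proof}
Let $\zeta_\pm:=2\zeta\pm W/\Lambda$ and $t:=\pi/(6\eta)$. Then $\omega\le\im\zeta_\pm\le3\omega$, so $\sin(t\im\zeta_\pm)\ge\omega/(3\eta)$ on $\{\omega\le\eta\}$. If $|\re W-\re W(a)|\ge m$, then $|\re(\zeta_\pm-\zeta_\pm(a))|\ge m/\Lambda$ for at least one sign. Hence the function
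\[
\beta:=\frac{3\eta}{\cosh(tm/\Lambda)}\sum_\pm\cosh\bigl(t\re(\zeta_\pm-\zeta_\pm(a))\bigr)\sin(t\im\zeta_\pm)
\]
has the first two properties. Moreover, $\beta(a)\le2\pi\omega(a)/\cosh(tm/\Lambda)$.
\end{proof}

\section{Proof of Theorem \ref{key}}

In this section constants may depend on $M$. Put
\[
f_1:=u_1-iu_2,\qquad W:=ff_1=u_1^2+u_2^2,\qquad\Lambda:=4M^2 .
\]
Then $|f_1-\bar f|\lesssim\omega$, $|W|\lesssim1$ and $|\im W|\le\Lambda\omega$. On $\{\re W>1\}$ the functions $|f|$ and $|f_1|$ are bounded below. Hence
\[
r_0:=-\log\bigl|f/\sqrt W\bigr|=\tfrac12\log|f_1/f|
\]
is harmonic there, and $|r_0|\le a_0\omega$ with $a_0=a_0(M)$. Here $\sqrt W$ is the principal root.

We shall extend $r_0$ to a function whose Laplacian is smaller than every power of $\omega$. Lemma \ref{route} then supplies an approximate conjugate, which Lemma \ref{small} corrects.

\medskip
\noindent{\bf 3.1. Successive harmonic approximation.} For $n\ge0$ let
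\[
\varepsilon_n:=2^{-n},\qquad x_n:=3-\frac2{n+1},\qquad S_n:=\{\re W>x_n,\ \omega<\varepsilon_n\}.
\]
For $n\ge1$ we construct a harmonic function $p_n$ on $\{\omega<\varepsilon_n\}$ such that, with $r_n:=r_{n-1}-p_n$,
\begin{equation}\label{iter}
|p_n|\le a_{n-1}\omega,\qquad|r_n|\le a_n\omega\ \text{ on }S_n,\qquad a_n:=26\,a_{n-1}\exp\Bigl(-\frac{2^n}{3\Lambda n(n+1)}\Bigr).
\end{equation}

Put $m:=(x_n-x_{n-1})/3$ and $y:=x_n-m$. Choose a continuous $\kappa:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,y-m]$ and to $1$ on $[y,\infty)$. The function $\kappa(\re W)r_{n-1}$, extended by zero, is continuous on $\{\omega\le\varepsilon_n\}$. For $\rho<1$, the components of $D_\rho:=\rho\Di\cap\{\omega<\varepsilon_n\}$ are simply connected by the maximum principle. Let $p$ solve the Dirichlet problem in $D_\rho$ with this function as boundary data. Then $|p|\le a_{n-1}\omega$.

The difference $r_{n-1}-p$ is harmonic in $D_\rho\cap\{\re W>y\}$ and is at most $2a_{n-1}\omega$ in modulus. It vanishes on the boundary of this set, except possibly where $\re W=y$. For $a\in D_\rho\cap S_n$, apply Lemma \ref{barrier} with $\eta=\varepsilon_n$. The maximum principle gives
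\[
|r_{n-1}(a)-p(a)|\le2a_{n-1}\beta(a)\le a_n\omega(a).
\]
A normal limit as $\rho\to1$ is the required $p_n$. Observe that $a_n=O(2^{-Nn})$ for every $N$.

Let $\chi_n:=\chi(\omega/\varepsilon_n)$. Let $\vartheta:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,4]$ and to $1$ on $[5,\infty)$. Define
\[
\psi:=\vartheta(\re W)\,r_0+\bigl(1-\vartheta(\re W)\bigr)\sum_{n\ge1}\chi_np_n,\qquad\mu:=\Delta\psi .
\]
The sum is locally finite. Thus $\psi$ is smooth on $\Di$, $|\psi|\lesssim\omega$, and $\psi=r_0$ on $\{\re W\ge5\}$. In particular, $\mu$ is supported in $\{\re W\le5\}$.

Let $\mu_n$ be the product of $\mu$ and the indicator of $I_n:=\{\varepsilon_{n+1}\le\omega<\varepsilon_n\}$, $n\ge0$. Near $I_n$ with $n\ge1$,
\[
\psi=p_1+\dots+p_{n-1}+\bigl(1-\vartheta(\re W)\bigr)\chi_np_n+\vartheta(\re W)\,r_{n-1},
\]
while $\psi=\vartheta(\re W)r_0$ near $I_0$. Every cutoff $\kappa$ in these formulas satisfies
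\begin{equation}\label{cut}
|\nabla\kappa|^2+|\Delta\kappa|\lesssim4^n\bigl(|W'|^2+|\nabla\omega|^2\bigr),
\end{equation}
and the $*$-norm of the right-hand side is $O(4^n)$.

We apply \eqref{local} to $p_n$ and $r_{n-1}$, using cutoffs that also satisfy \eqref{cut}. For $p_n$, take a cutoff equal to $1$ on $\{\omega\le\frac34\varepsilon_n\}$ and supported in $\{\omega<\varepsilon_n\}$. For $r_{n-1}$, take one equal to $1$ on $\{\re W\ge4,\ \omega\le\varepsilon_n\}$ and supported in $S_{n-1}$. This gives $\|\mu_n\|_*\lesssim4^na_{n-1}$ for $n\ge1$. Similarly, $\|\mu_0\|_*\lesssim1$. Hence
\begin{equation}\label{decay}
\sum_{n\ge0}2^{9n}\|\mu_n\|_*\lesssim1 .
\end{equation}

It suffices to construct $\varphi$ on each disk $\rho\Di$ with bounds independent of $\rho$. Indeed, we can then normalize $\re\varphi(0)\in[0,2\pi)$ and pass to a normal limit. Restriction and rescaling preserve all the estimates above. So we now assume that $\omega,W,\psi$ are defined near $\bar\Di$, with $\omega>0$ there. Only finitely many $\mu_n$ are then nonzero.

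\medskip
\noindent{\bf 3.2. An approximate conjugate.} Fix $\eta\in(0,1)$ with $13e^{-1/(2\Lambda\eta)}\le\frac14$, and put
\[
S:=\{\re W>6,\ \omega<\eta/2\}.
\]
Let $K_n$ be the closure in $\Di$ of $S\cup\{\omega<\eta\varepsilon_{n+2}\}$. Let $h_n$ be the upper envelope of the subharmonic functions on $\Di$ that are at most $1$ on $\Di$ and at most $0$ on $K_n$.

The set $K_n$ is the closure of an open semianalytic set, so each of its points lies on an arc in $K_n$. Hence all boundary points of $\Di\setminus K_n$ are regular. It follows that $h_n:\Di\to[0,1]$ is continuous, vanishes on $K_n$ and is harmonic off $K_n$.

We claim that
\begin{equation}\label{lowerh}
h_n(a)\gtrsim\varepsilon_n\qquad\text{for } a\in I_n\text{ with }\re W(a)\le5 .
\end{equation}
Take $\beta$ from Lemma \ref{barrier} with this $a$, this $\eta$ and $m=1$. Define
\[
q:=\begin{cases}\max\{\omega-\eta\varepsilon_{n+2}-\beta,\ 2\omega-\eta\}&\text{where }\omega<\eta,\\ 2\omega-\eta&\text{where }\omega\ge\eta.\end{cases}
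\]
The second term in the maximum dominates near $\{\omega=\eta\}$, so $q$ is subharmonic. Moreover, $q\le2$ on $\Di$ and $q\le0$ on $K_n$. Thus $h_n\ge q/2$. If $\omega(a)\ge\eta$, then $q(a)\ge\eta$. Otherwise
\[
q(a)\ge\tfrac34\omega(a)-\varepsilon_{n+2}\ge\varepsilon_n/8 .
\]
This proves \eqref{lowerh}.

Thus the pairs $(h_n,\mu_n)$ are admissible. Their potentials $\Psi_n$ vanish on $K_n$, and by Lemma \ref{route}\,(1),
\[
\sup|\Psi_n|+\||\nabla\Psi_n|^2\|_*^{1/2}\lesssim2^n\|\mu_n\|_* .
\]
Also $\||\nabla h_n|^2\|_*\le\frac12$, and $\omega\gtrsim2^{-n}$ off $K_n$. Therefore
\[
N_8(\Psi_n\db h_n)\lesssim2^{9n}\|\mu_n\|_*,\qquad|h_n\Psi_n|\lesssim4^n\|\mu_n\|_*\,\omega .
\]
By \eqref{decay} and Lemma \ref{route}\,(2), there is a function $\Theta$ with
\[
|\im\Theta|\lesssim\omega,\qquad N_8(\db\Theta)\lesssim1 .
\]
On $S$ it is holomorphic and $\im\Theta=r_0$. So the holomorphic function $e^{i\Theta}\sqrt W/f$ has modulus one on $S$. Consequently
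\[
e^{i\Theta}=e^{ic}f/\sqrt W\quad\text{on }S,
\]
where $c:S\to(-\pi,\pi]$ is locally constant.

\medskip
\noindent{\bf 3.3. Correction.} Put
\[
\tilde\vartheta(x+iy):=\sum_{l=0}^9\vartheta^{(l)}(x-3)\frac{(iy)^l}{l!} .
\]
This function equals $0$ for $x\le7$ and $1$ for $x\ge8$. For bounded $y$,
\[
|\im\tilde\vartheta|\lesssim|y|,\qquad|\db\tilde\vartheta|\lesssim|y|^9,\qquad|\partial\db\tilde\vartheta|\lesssim|y|^8 .
\]
The function $\Xi:=c\,\chi(2\omega/\eta)\,\tilde\vartheta(W)$ is supported in $S$, and so extends by zero to a smooth function on $\Di$. The derivatives of $\chi(2\omega/\eta)$ vanish where $\omega<\eta/4$. Hence
\[
|\im\Xi|\lesssim\omega,\qquad|\db\Xi|\lesssim\omega^8(|W'|+|\nabla\omega|),\qquad|\partial\db\Xi|\lesssim\omega^8(|W'|^2+|\nabla\omega|^2).
\]
Thus $\Theta_1:=\Theta-\Xi$ satisfies $|\im\Theta_1|\lesssim\omega$ and $N_8(\db\Theta_1)\lesssim1$, and
\[
e^{i\Theta_1}=f/\sqrt W\quad\text{on }\{\re W\ge8,\ \omega\le\eta/4\}.
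\]

Take $v$ from Lemma \ref{small} with $\db v=\db\Theta_1$, and put $\varphi:=\Theta_1-v$. Then $\varphi$ is holomorphic and $|\im\varphi|\lesssim(1+C(n))\,\omega$. Moreover, $|v|\lesssim1/n$ on $\{\omega\le1/n\}$. Since $W=|f|^2+O(\omega)$, for large $n$ we have
\[
\re W\ge8,\qquad \bigl|e^{i\varphi}-f/|f|\bigr|\lesssim1/n\qquad\text{on }\{|f|\ge3,\ \omega\le1/n\}.
\]
Choosing $n=n(M)$ large enough and $\eta_0:=1/n$ completes the proof.\qed

\section{Proofs of Theorems \ref{main} and \ref{top}}

\noindent{\bf 4.1.} To obtain uniform estimates we treat a sequence of domains at once, as in \cite{To} and \cite{Br1}. Let $I=\{1\}$ or $I=\N$, and let $E_i\subsetneq\T$, $i\in I$, be closed sets of positive length. Put
\[
\mathbf\Omega:=\bigsqcup_{i\in I}(\widehat{\Co}\setminus E_i),\qquad B:=H^\infty(\mathbf\Omega),\qquad H:=H^\infty(\Di\times I),\qquad\M:=\M(H).
\]
Let $E\subset\T\times I$ be the union of the sets $E_i\times\{i\}$. On $\Di\times I$ let $\omega:=P[1_E]$, and let $\zeta$ be holomorphic with $\im\zeta=\omega$.

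We have $B=A+iA$, where $A:=\{u\in B:u=u^\#\}$. By the reflection principle, restriction to $\Di\times I$ identifies $A$ with
\[
\{u\in H:\ |\im u|\le C\omega\ \text{ for some }C\}.
\]
If $\varphi$ is holomorphic on $\Di\times I$ and $|\im\varphi|\le C\omega$, then $\cos\varphi,\sin\varphi\in A$. Hence $e^{i\varphi}$ extends to an invertible element of $B$.

We use two known facts about $H$.
\begin{itemize}
\item[(F1)] The set $\Di\times I$ is dense in $\M$. This is Carleson's theorem with estimates. It follows that every bounded harmonic function extends continuously to $\M$, since a real one is the logarithm of the modulus of an invertible element.
\item[(F2)] Let $L\subset\M$ be compact and holomorphically convex; that is, for each $x\notin L$ some $F\in H$ has $|F(x)|>\max_L|F|$. Then each continuous map $L\to\Co^*:=\Co\setminus\{0\}$ extends to a continuous map $\M\to\Co^*$.
\end{itemize}
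By the Arens--Royden theorem and Borsuk's homotopy extension theorem, (F2) is a restatement of the fact that $H$ has dense stable rank one. That fact is \cite[Cor.\,4.6]{S} for $I=\{1\}$ and \cite[Thm.\,1.1]{Br1} for $I=\N$.

The next lemma is the Garnett--Jones theorem in uniform form. We include the short derivation from Lemma \ref{dbar}.

\begin{Lm}\label{corona}
If $f_1,\dots,f_d\in B$ and $\inf_{\mathbf\Omega}\sum|f_j|>0$, then $f_1,\dots,f_d$ generate the unit ideal. Equivalently, $\mathbf\Omega$ is dense in $\M(B)$.
\end{Lm}

\begin{proof}
The functions $f_jf_l^\#+f_lf_j^\#$ and $i(f_jf_l^\#-f_lf_j^\#)$ belong to $A$ and to the given ideal. They form a vector $u$ with $|u|\ge\delta$ on $\Di\times I$ for some $\delta>0$. For complex vectors $t$ with $|t|\ge\delta$ put
\[
\gamma_j(t):=\chi\Bigl(\frac{|\im t|}{\delta/2}\Bigr)\frac{t_j}{\sum t_l^2}+\Bigl(1-\chi\Bigl(\frac{|\im t|}{\delta/2}\Bigr)\Bigr)\frac{\bar t_j}{|t|^2},
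\]
and let $\phi_j:=\gamma_j(u)$. Then $\sum u_j\phi_j=1$ and $|\im\phi_j|\lesssim\omega$. The functions $\phi_j$ are holomorphic where $|\im u|<\delta/4$. So $w_{jl}:=\phi_j\db\phi_l$ vanishes wherever $\omega$ is below a fixed positive number. Moreover, $|w_{jl}|^2+|\partial w_{jl}|\lesssim|u'|^2$. Thus $N_6(w_{jl})$ is bounded uniformly in $i\in I$.

Solve $\db v_{jl}=w_{jl}$ by Lemma \ref{dbar}. The functions
\[
g_j:=\phi_j+\sum_l(v_{jl}-v_{lj})u_l
\]
are bounded and holomorphic, and $|\im g_j|\lesssim\omega$. So they belong to $A$, and $\sum u_jg_j=1$.
\end{proof}

\noindent{\bf 4.2.} For $f\in B$ let $f_+,f_-\in H$ be the restrictions of $f$ and $f^\#$ to $\Di\times I$. Define continuous maps $\pi_\pm:\M\to\M(B)$ by
\[
f(\pi_+x):=f_+(x),\qquad f(\pi_-x):=\overline{f_-(x)} .
\]
On $\Di\times I$ these are the identity and the reflection in the circle. By Lemma \ref{corona}, their images cover $\M(B)$.

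Let $Y:=\{x\in\M:\omega(x)=0\}$. The functions from $A$ are real on $Y$, so $\pi_+=\pi_-$ on $Y$. If $\varphi$ is holomorphic and $|\im\varphi|\le C\omega$, then
\begin{equation}\label{mod}
\log|e^{i\varphi}(\pi_\pm x)|=\mp(\im\varphi)(x),\qquad x\in\M .
\end{equation}
Taking $\varphi=\zeta$, we see that the set $X$ of homomorphisms real on $A$ equals $\pi_+(Y)$, and that $\pi_\pm^{-1}(X)=Y$.

\begin{Lm}\label{structure}
The maps $\pi_+$ and $\pi_-$ are injective on $\M\setminus Y$, and the images of this set under them are disjoint.
\end{Lm}

\begin{proof}
Disjointness follows from \eqref{mod} with $\varphi=\zeta$. Suppose that distinct points $x,y\in\M\setminus Y$ have the same image under $\pi_+$, or under $\pi_-$. By \eqref{mod} and linearity, $P[\xi](x)=P[\xi](y)$ for every bounded function $\xi$ vanishing off $E$.

Choose $F\in H$ with $F(x)=1$ and $F(y)=0$, and put $F_n:=Fe^{-in\zeta}\in H$. Split the boundary function of $F_n$ into its parts on $E$ and off $E$. The Poisson integral of the first part has equal values at $x$ and $y$. The second part is bounded by $\|F\|_\infty$. Hence
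\[
e^{n\omega(x)}=|F_n(x)-F_n(y)|\le2\|F\|_\infty\qquad\text{for all }n .
\]
This contradicts $\omega(x)>0$.
\end{proof}

\begin{Lm}\label{dimone}
Every continuous map from a closed set $L\subset X$ to $\Co^*$ extends to a continuous map $X\to\Co^*$. Equivalently, $\dim X\le1$.
\end{Lm}

\begin{proof}
It suffices to consider a map $\gamma:L\to\T$. By the Stone--Weierstrass theorem, $B|_L$ is dense in $C(L)$. Choose $f=u_1+iu_2$ with $u_j\in A$ and $|f-4\gamma|<\frac12$ on $L$. Then $|f|>3$ and $|f/|f|-\gamma|\le\frac14$ on $L$.

Apply Theorem \ref{key} on each disk $\Di\times\{i\}$, with the same $M$. We obtain an invertible element $e^{i\varphi}$ of $B$. By (F1), the inequality of that theorem holds on $Y\cap\{|f_+|>3\}$. Hence $|e^{i\varphi}-\gamma|\le\frac12$ on $L$. Thus $\gamma$ is homotopic in $\Co^*$ to a map that extends to $X$, and Borsuk's theorem applies.
\end{proof}

\begin{proof}[{\bf 4.3.} Proof of Theorem \ref{main}]
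Let $f,g\in B$ with $\inf_{\mathbf\Omega}(|f|+|g|)>0$. We show that some $f+gG$ is invertible in $B$. Let $Z\subset\M(B)$ be the zero set of $g$. If $Z$ is empty, take $G=(1-f)/g$.

Otherwise, $f$ has no zeros on $Z$ by Lemma \ref{corona}. By Lemma \ref{dimone}, applied to $Z\cap X$, the function $f|_Z$ extends to a continuous map $\gamma:Z\cup X\to\Co^*$. The sets
\[
L_\pm:=\pi_\pm^{-1}(Z\cup X)=\{g_\pm=0\}\cup Y
\]
are holomorphically convex. Indeed, the functions $g_\pm e^{-in\zeta}$, $n\in\N$, are bounded by $\|g\|_\infty$ on $L_\pm$, and tend to infinity at each point outside $L_\pm$.

By (F2), the maps $\gamma\circ\pi_\pm$ extend to continuous maps $\gamma_\pm:\M\to\Co^*$. By Lemma \ref{structure}, the pair $(\gamma_+,\gamma_-)$ is constant on the fibres of the surjection $\M\sqcup\M\to\M(B)$. This surjection is a quotient map, since both spaces are compact Hausdorff. So $f|_Z$ extends to a continuous map $\M(B)\to\Co^*$.

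By the Arens--Royden theorem, there is an invertible $F\in B$ such that $f/F$ has a continuous logarithm on $Z$. Let $J$ be the closure of $gB$. Since $\M(B/J)=Z$, the same theorem shows that the class of $f/F$ in $B/J$ is an exponential. Thus $Fe^b-f\in J$ for some $b\in B$. We can therefore make $f+gG$ arbitrarily close to the invertible element $Fe^b$, and then $f+gG$ is invertible.

It remains to prove the uniform bound. If $E$ has length zero, then $f$ and $g$ are constants and the assertion is trivial. Suppose that, for some $\delta$, no bound $C(\delta)$ exists. Then there are data $(\Omega_i,f_i,g_i)$, $i\in\N$, satisfying the hypotheses with this $\delta$, for which every solution has $\max\{\|G\|_\infty,\|\Phi^{-1}\|_\infty\}>i$. They define a pair $f,g\in B$ with $I=\N$. This contradicts what we have just proved.
\end{proof}

\begin{proof}[{\bf 4.4.} Proof of Corollary \ref{cor}]
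If $f$ is invertible modulo $J$, then $af+g=1$ for some $a\in H^\infty(\Omega)$ and $g\in J$. An invertible element $f+gG$ is the required lift.

Over a commutative ring of stable rank one, each matrix in $SL_n$ is a product of four unitriangular matrices \cite{VSS}. Applying this to $B$ with $I=\N$ gives the uniform bound, as in Section 4.3.
\end{proof}

\begin{proof}[{\bf 4.5.} Proof of Theorem \ref{top}]
Take $I=\{1\}$. Su\'arez \cite{S} proved that $\dim\M=2$ and $H^2(\M,\Z)=0$. We have $\dim X\le1$ by Lemma \ref{dimone}. By Lemma \ref{structure}, the space $\M(B)$ is the union of $X$ and countably many homeomorphic images of compact subsets of $\M$. The countable sum theorem gives $\dim\M(B)\le2$. Equality holds because $\M(B)$ contains a disk.

The set $Y$ is holomorphically convex, as the functions $e^{-in\zeta}$ show. By (F2), the map $H^1(\M,\Z)\to H^1(Y,\Z)$ is onto. The exact sequence of the pair then gives $H^2(\M,Y;\Z)=0$. By Lemma \ref{structure} and excision,
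\[
H^2(\M(B),X;\Z)\cong H^2(\M,Y;\Z)\oplus H^2(\M,Y;\Z)=0 .
\]
Since also $H^2(X,\Z)=0$, we get $H^2(\M(B),\Z)=0$.

Thus $\M(B)$ is connected and two-dimensional, with vanishing second cohomology. Every complex vector bundle of finite rank on such a compact space is trivial. By the Novodvorskii--Taylor theory, this means that all finitely generated projective $B$-modules are free; see \cite{BS}.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

All implied constants in this section are absolute.

\medskip
\noindent{\bf 5.1. The lower bound.} Let $t:=5\delta$ and $p:=\lfloor\log_4(1/\delta)\rfloor$, and put
\[
f(z):=\Bigl(\frac{2z-1}{2-z}\Bigr)^p,\qquad g(z):=z\,\frac{z^n-t}{1-tz^n}.
\]
Outside the annulus $\frac14\le|z|\le\frac34$ we have $|f|\ge4^{-p}\ge\delta$. On this annulus $|g|\ge\delta$ for large $n$. Let $\Phi$ be given by Treil's theorem. The harmonic function $q:=\log|\Phi|$ satisfies $|q|\le\log(1+T(\delta))$, and $q=\log|f|$ at the zeros of $g$. In particular, $q(0)=-p\log2$.

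The mean of $q$ over the roots of $z^n=t$ equals
\[
\int_\T q(\xi)\,\frac{1-t^2}{|1-t\xi^n|^2}\,d\sigma(\xi),
\]
and this kernel differs from $1$ by at most $4t$. The same mean, computed from $f$, tends to $0$ as $n\to\infty$. Hence
\[
p\log2\le20\,\delta\log(1+T(\delta)).
\]
The pair $f=\delta$, $g=0$ shows that $T(\delta)\ge10$. The lower bound follows.

\medskip
\noindent{\bf 5.2. The upper bound.} By dilation and normal families, we may assume that $f$ and $g$ are holomorphic near $\bar\Di$. We may also assume that $g\not\equiv0$. Put
\[
\varepsilon:=\delta/8,\qquad N:=\log(1/\varepsilon),\qquad U:=\{z\in\Di:|g(z)|<\varepsilon\}.
\]
Let $\alpha$ be a smooth convex function with $\alpha(x)=x$ for $x\ge\log4\varepsilon$ and $\alpha(x)=\log2\varepsilon$ for $x\le\log\varepsilon$. Set $\psi:=-\alpha(\log|f|)$ and $\mu:=\Delta\psi$. Then $0\le\psi\le N$, $\mu\le0$ and $\|\mu\|_*\le N$. The support of $\mu$ lies in $\{|g|\ge4\varepsilon\}$, and $\psi=-\log|f|$ on $U$.

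Let $\mathcal T$ be the real affine space of all $\Theta\in W^{1,2}_{\rm loc}(\Di)$ with the following properties:
\begin{itemize}
\item $\db\Theta$ is bounded and vanishes on $U$;
\item $\im\Theta-\psi$ is continuous on $\bar\Di$ and vanishes on $U\cup\T$.
\end{itemize}
Suppose that Lemma \ref{route}\,(2) is applied to $\psi$ with functions of the form
\begin{equation}\label{hj}
h_j=\log^+|g/(\varepsilon Q_j)|,\qquad Q_j\text{ holomorphic in }\Di,\quad|Q_j|\ge1 .
\end{equation}
Then the resulting $\Theta$ belongs to $\mathcal T$. Indeed, $h_j=\Psi_j=0$ on $U$, $\Psi_j=O(1-|z|)$, and $|\nabla h_j|=O((1-|z|)^{-1})$. In particular, $\mathcal T$ is nonempty: use the single function $h_0:=\log^+|g/\varepsilon|$.

\begin{Lm}\label{relax}
There are $\Theta\in\mathcal T$ and $v\in C(\bar\Di)$ such that $\db v=\db\Theta/g$ and $\max_\T|v|\lesssim N/\varepsilon$.
\end{Lm}

\begin{proof}
The restrictions to $\T$ of all solutions $v$, for all $\Theta\in\mathcal T$, form a real affine subspace of $C(\T)$. It is invariant under addition of the disk algebra. Suppose that its distance $d$ from $0$ is positive. By the Hahn--Banach theorem, the F. and M. Riesz theorem and Stokes' formula, there is a nonzero $k$ in the unit ball of the Hardy space $H^1$ such that
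\begin{equation}\label{dual}
d\le\int_{\Di\setminus U}\frac{|k|\,|\db\Theta|}{|g|}\,dA\qquad\text{for every }\Theta\in\mathcal T .
\end{equation}
We choose $\Theta$ depending on $k$.

For $a\in\Di$ put
\[
m(a):=\bigl(P[|k|^{1/2}](a)\bigr)^2,\qquad W_a(z):=\frac{(1-|a|^2)^2}{|1-\bar az|^2}.
\]
A M\"obius change of variable gives
\[
\Gr(W_a^2)(a)=\tfrac14(1-|a|^2)^2,\qquad P[W_a^{-1/4}](a)=\int_\T|1+\bar a\xi|^{-1/2}d\sigma(\xi)\lesssim1 .
\]
For $R>1$, let $Q_a$ be the outer function with boundary modulus $\max\{1,\,|k|/(Rm(a)W_a)\}$. Then $|Q_a|\ge1$ and $|k|\le Rm(a)W_a|Q_a|$ in $\Di$. Apply the inequality $\log^+(xy)\le2x^{1/2}+4y^{1/4}$ with $x=|k|/(\sqrt R\,m(a))$ and $y=1/(\sqrt R\,W_a)$. It gives $\log|Q_a(a)|\lesssim R^{-1/8}$. Fix an absolute $R$ for which $|Q_a(a)|\le2$.

Put $h_a:=\log^+|g/(\varepsilon Q_a)|$. If $a$ lies in the support of $\mu$, then $h_a(a)\ge\log2$. On $V_a:=\{h_a>0\}$,
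\begin{equation}\label{kg}
|k|/|g|\lesssim\varepsilon^{-1}m(a)\,W_a\,e^{-h_a}.
\end{equation}

Fix $\rho<1$. Cover the part of the support of $\mu$ in $\rho\bar\Di$ by finitely many small disks centered at points $a_j$ of this set, $j\ge1$. Choose them so small that for $a$ in the $j$th disk,
\[
h_{a_j}(a)\ge\tfrac12,\qquad m(a_j)\le2m(a),\qquad\Gr(W_{a_j}^2)(a)\lesssim(1-|a|)^2 .
\]
Using indicator functions, write $\mu=\mu_0+\sum_{j\ge1}\mu_j$, where $\mu_0$ is the part of $\mu$ in $\{|z|>\rho\}$ and $\mu_j$ is carried by the $j$th disk. Apply Lemma \ref{route}\,(2) with $h_0$ and $h_j:=h_{a_j}$. These functions have the form \eqref{hj}, so we obtain $\Theta\in\mathcal T$.

Let $G_j$ be the Green function of $V_{a_j}$. On this set $\Delta e^{-2h_j}=4e^{-2h_j}|\nabla h_j|^2$ and $0\le e^{-2h_j}\le1$. Hence
\[
\int G_j(a,z)\,e^{-2h_j}|\nabla h_j|^2\,dA(z)\le\tfrac14 .
\]
By the Cauchy--Schwarz inequality, for $a$ in the $j$th disk,
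\[
\int G_j(a,z)\,W_{a_j}e^{-h_j}|\nabla h_j|\,dA(z)\lesssim1-|a| .
\]
Since $|\Psi_j(z)|\le2\int G_j(a,z)|\mu_j(a)|\,dA(a)$, it follows from \eqref{kg} that
\[
\sum_{j\ge1}\int\frac{|k||\Psi_j||\nabla h_j|}{|g|}\,dA\lesssim\frac1\varepsilon\int_\Di m(a)(1-|a|)\,|\mu(a)|\,dA(a)\lesssim\frac N\varepsilon .
\]
The last step is Carleson's embedding theorem for $|k|^{1/2}\in L^2(\T)$. It applies because $(1-|a|)|\mu|\,dA$ has Carleson norm $\lesssim\|\mu\|_*\le N$.

As $\rho\to1$, the potential $\Psi_0$ tends to $0$ uniformly, while $\nabla h_0$ is bounded. So the term with $j=0$ tends to zero. Now \eqref{dual} gives $d\lesssim N/\varepsilon$.
\end{proof}

Take $\Theta$ and $v$ from Lemma \ref{relax}. On $U$ the function $\Theta$ is holomorphic and $\im\Theta=-\log|f|$. Hence $e^{i\Theta}=e^{ic}f$ there, with a locally constant $c:U\to(-\pi,\pi]$. Extend $\Xi:=c\,\chi(|g|/\varepsilon)$ by zero to $\Di$, and put $w:=\db\Xi/g$.

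The function $s:=\log(|g|^2+\varepsilon^2)$ is subharmonic with oscillation $\lesssim N$, and $\Delta s\ge|g'|^2/\varepsilon^2$ on $U$. Therefore
\[
|w|^2\lesssim\varepsilon^{-2}\Delta s,\qquad|\partial w|\lesssim\varepsilon^{-1}\Delta s .
\]
Lemma \ref{dbar} with $\omega\equiv\frac12$ gives a solution of $\db v_1=w$ with $|v_1|\lesssim N/\varepsilon$. The function
\[
\varphi:=\Theta-\Xi-g\,(v-v_1)
\]
is holomorphic. Near $\T$, both $|\im\varphi|$ and $|v-v_1|$ are bounded by a number $K\lesssim N/\varepsilon$. By the maximum principle, $\Phi:=e^{i\varphi}$ satisfies $\|\Phi^{\pm1}\|_\infty\le e^K$.

On $\{|g|<\varepsilon/2\}$ the function $v-v_1$ is holomorphic and $\Phi=fe^{-ig(v-v_1)}$. So $G:=(\Phi-f)/g$ is holomorphic in $\Di$. Near $\T$, and hence in all of $\Di$,
\[
|G|\le\max\bigl\{2(e^K+1)/\varepsilon,\ Ke^K\bigr\}.
\]
Thus $\log T(\delta)\lesssim N/\varepsilon$, which completes the proof.\qed

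\end{document}
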